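\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint}
\usepackage[top=2.75cm,bottom=2.4cm,left=3.1cm,right=3.1cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rsym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Gradient integrability by mollification]{Gradient integrability for bounded $\BD$-minimizers by mollification}
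\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B65, 35J93, 49J45}
\keywords{Bounded deformation, linear growth, Sobolev regularity, Jensen's inequality, inner variations.}

\begin{abstract}
We give a short proof of the theorem of Beck, Eitler and Gmeineder that locally bounded $\BD$-minimizers of $\mu$-elliptic functionals of linear growth, $1<\mu\le 3$, have full gradients in $\Le\log\Le_{\loc}$. The proof mollifies the given minimizer and compares it with three explicit competitors. It needs no auxiliary variational problem and no Euler--Lagrange equation, and it yields a scale invariant form of the original estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded. Variational models of plasticity lead to energies
\[
F[u;\Omega]\coloneqq\int_\Omega f(\eps(u))\dd x,\qquad \eps(u)\coloneqq\tfrac12(\nabla u+\nabla u^\top),
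\]
with a convex density $f\colon\rsym\to\R$ of linear growth: for some $\gamma,\Gamma>0$,
\begin{equation}\label{eq:growth}
\gamma|z|\le f(z)\le\Gamma(1+|z|)\qquad\text{for all }z\in\rsym.
\end{equation}
Minimizers are sought in $\BD(\Omega)$, the space of maps $u\in\Le^1(\Omega;\R^n)$ whose distributional symmetric gradient $\E u$ is a finite measure. By Ornstein's non-inequality \cite{Orn}, the full gradient of such a map need not be a measure. A proof of Sobolev regularity therefore has to exclude the singular part of $\E u$, and it also has to recover the skew-symmetric part of the gradient.

Beck, Eitler and Gmeineder \cite{BEG} achieved both for all locally bounded minimizers, in an ellipticity range that includes $f(z)=\sqrt{1+|z|^2}$. The purpose of this note is to prove their theorem by a direct comparison argument. Apart from textbook measure theory, the only result we quote in the proof is the Mikhlin--H\"ormander multiplier theorem.

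\subsection{Relaxation and local minimizers}
For $u\in\BD_{\loc}(\Omega)$ let $\E u=\mathscr{E}u\,\Ln+\E^su$ be the decomposition into absolutely continuous and singular parts. With $f^\infty(z)\coloneqq\lim_{s\to\infty}f(sz)/s$, the relaxed energy is the non-negative measure
\[
f(\E u)\coloneqq f(\mathscr{E}u)\,\Ln+f^\infty\Big(\frac{\mathrm{d}\E^su}{\mathrm{d}|\E^su|}\Big)|\E^su|.
\]

\begin{definition}\label{def:min}
We call $u\in\BD_{\loc}(\Omega)$ a \emph{local $\BD$-minimizer} of $F$ if
\[
f(\E u)(U)\le f(\E v)(U)+\int_{\partial U}f^\infty\big(\mathrm{tr}_{\partial U}(u-v)\odot\nu_{\partial U}\big)\dd\mathscr{H}^{n-1}
\]
for every open set $U\Subset\Omega$ with Lipschitz boundary and every $v\in\BD(U)$.
\end{definition}

This is the notion used in \cite{BEG}. We only need the case where $U$ is a ball and $v=u$ near $\partial U$, so that the boundary integral vanishes.

\subsection{$\mu$-ellipticity and previous results}
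Put $\jb{z}\coloneqq\sqrt{1+|z|^2}$. An integrand $f\in\C^2(\rsym)$ is \emph{$\mu$-elliptic} if, for some $0<\lambda\le\Lambda<\infty$,
\begin{equation}\label{eq:ell}
\lambda\jb{z}^{-\mu}|\xi|^2\le\nabla^2f(z)[\xi,\xi]\le\Lambda\jb{z}^{-1}|\xi|^2\qquad\text{for all }z,\xi\in\rsym.
\end{equation}
For full gradient functionals with $\mu\le3$, Bildhauer \cite{Bil} obtained $\Le\log^2\Le$ gradient bounds for a bounded minimizer. Beck and Schmidt \cite{BS} reached all bounded minimizers by means of Ekeland's variational principle. Gmeineder \cite{Gme26} has shown that $\W^{1,1}$-regularity on $\BV$ can fail for every $\mu>3$. Fu{\ss}angel, Gmeineder and Nguyen \cite{FGN} have recently removed the boundedness hypothesis from the qualitative $\W^{1,1}$-statement on $\BV$, and they recover the logarithmic bounds without approximations that preserve $\Le^\infty$-bounds. Their proof combines Ekeland-type viscosity sequences with a slicing theorem.

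On $\BD$, Sobolev regularity was proved without boundedness for $\mu<1+\frac1n$ in \cite{GK} and for $\mu<1+\frac2n$ in \cite{Gme20}. The range $\mu\le3$ for bounded minimizers is the result of \cite{BEG}; see \cite{EL} for other differential operators in the plane. To our knowledge, all existing proofs in this range pass through Ekeland's principle and a viscosity approximation.

\section{Main result and strategy of proof}

We prove the theorem of \cite{BEG} in the following form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $f\in\C^2(\rsym)$ satisfy \eqref{eq:growth} and \eqref{eq:ell} with $1<\mu\le3$, and let $u\in\BD_{\loc}(\Omega)\cap\Le^\infty_{\loc}(\Omega;\R^n)$ be a local $\BD$-minimizer of $F$. Then $u\in\W^{1,1}_{\loc}(\Omega;\R^n)$, and for every ball $\B_{2r}(x_0)\Subset\Omega$ we have
\begin{equation}\label{eq:main}
\fint_{\B_r(x_0)}\Big(|\nabla u|\log(1+|\nabla u|^2)+|\eps(u)|\log^2(1+|\eps(u)|^2)\Big)\dd x
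\le c\Big(1+\frac{\|u\|_{\Le^\infty(\B_{2r}(x_0))}}{r}\Big)^4
\end{equation}
with $c=c(n,\gamma,\Gamma,\lambda,\Lambda)$.
\end{theorem}

Suppose that $\B_{2r}(x_0)\Subset U\Subset\Omega$ and put $K\coloneqq\|u\|_{\Le^\infty(U)}$. Since $(1+K/r)^4\le(1+K)^4(1+r^{-2})^2$, estimate \eqref{eq:main} gives
\[
\int_{\B_r(x_0)}|\nabla u|\log(1+|\nabla u|^2)\dd x\le c\,(1+K)^4\Big(1+\frac1{r^2}\Big)\big(r^n+r^{n-2}\big).
\]
This implies the estimate of \cite[Theorem 2.1]{BEG}, which has the additional term $|\E u|(\overline{\B}_{2r}(x_0))$ in the last bracket. We now describe the proof and the origin of its ingredients.

\textbf{(a) Non-uniqueness and the $\Le^\infty$-bound.} Minimizers need not be unique, and no maximum principle is available. In \cite{BEG} this is handled by Ekeland's principle in $\W^{-2,1}$, applied to functionals with a viscosity term and an $\Le^\infty$-barrier. One then has to show that the approximations stay off the barrier and have second derivatives. We use mollifications of $u$ instead. They are smooth, bounded and convergent to $u$ from the outset. They solve no equation, but given $h>0$, a sufficiently fine mollification $w$ is minimal up to the error $h^2$. All estimates are proved for a second mollification $\varrho_h*w$.

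\textbf{(b) Second order bounds from Jensen's inequality.} The differentiated Euler--Lagrange inequality of \cite{BEG} is replaced by the statement that the Jensen gap $\varrho_h*f(\eps(w))-f(\varrho_h*\eps(w))$ is of order $h^2$ in $\Le^1_{\loc}$. The gap controls $\nabla\eps(\varrho_h*w)$ pointwise, by Taylor's formula and the Cauchy--Schwarz inequality. The principle that the decay rate of a Jensen gap detects Sobolev regularity, and can be applied to minimizers, appears in the work of Peletier, Planqu\'e and R\"oger \cite{PPR}.

\textbf{(c) Localization without full gradients.} To bound the gap, we compare $w$ with an average of its inner variations. Comparison with localized translates goes back at least to Savar\'e \cite{Sav}. Convex combinations of inner variations were used for linear growth problems by Valkonen \cite{Val}, together with a quadratic bound on second differences of the energy, and by Chambolle and {\L}asica \cite{CL}. We transform $w$ by the classical pull-back rule for $1$-forms; compare the treatment of total generalized variation in \cite{CL}. Under this rule the skew-symmetric part of $\nabla w$ never enters. This replaces the integrations by parts in \cite[Section 4.3]{BEG}.

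\textbf{(d) Logarithmic gain and loss.} Boundedness is exploited by comparing $w$ with $(1-\phi)w$, where $\phi$ is built from the squared logarithm of the strain. This is a variational form of Bildhauer's test function \cite{Bil}, which is also used in \cite{BS,BEG}. As in \cite{BEG}, one logarithm is finally lost in Korn's inequality.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains notation and elementary inequalities. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and gives the improvement for $\mu<3$. The appendix derives the required Korn inequality from the multiplier theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\B_r\coloneqq\B_r(0)$ and $a\odot b\coloneqq\frac12(ab^\top+ba^\top)$. Matrices carry the Euclidean inner product $z\cdot\xi$, and $(\nabla v)_{ij}=\partial_jv_i$. Constants $c$ may change from line to line. Unless stated otherwise, they depend only on $n,\gamma,\Gamma,\lambda,\Lambda$.

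We fix a radial function $\tau\in\C_c^\infty(\B_1)$ with $\int\tau^2\dd x=1$, and set $\varrho\coloneqq\tau^2$ and $\varrho_h\coloneqq h^{-n}\varrho(\cdot/h)$. This choice ensures that
\begin{equation}\label{eq:rho}
|\nabla\varrho|\le c\sqrt{\varrho}.
\end{equation}

\subsection{Consequences of convexity}
Divide the inequality $f(sz)\ge f(z_0)+\nabla f(z_0)\cdot(sz-z_0)$ by $s$ and let $s\to\infty$. This gives $\nabla f(z_0)\cdot z\le f^\infty(z)\le\Gamma|z|$. Hence $|\nabla f|\le\Gamma$, and
\begin{equation}\label{eq:convex}
f\big((1-t)z+tz'+\xi\big)\le(1-t)f(z)+tf(z')+\Gamma|\xi|\qquad\text{for }t\in[0,1],\ z,z',\xi\in\rsym.
\end{equation}
For $u\in\BD(\B_2)$ and $z_0\in\rsym$, the same two inequalities show that, as measures,
\[
f(\E u)\ge\big(f(z_0)-\nabla f(z_0)\cdot z_0\big)\Ln+\nabla f(z_0)\cdot\E u.
\]
Integrating $\varrho_\delta(x-\cdot)$ against both sides with $z_0=(\varrho_\delta*\E u)(x)$, we obtain Jensen's inequality
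\begin{equation}\label{eq:jensen}
f\big(\eps(\varrho_\delta*u)(x)\big)\le\big(\varrho_\delta*f(\E u)\big)(x)\qquad\text{whenever }\B_\delta(x)\Subset\B_2.
\end{equation}

\subsection{Korn's inequality}
For $\alpha\in\{1,2\}$ let $A_\alpha(t)\coloneqq t\log^\alpha(1+t^2)$, $t\ge0$. Both functions are increasing and convex. From $\log(1+t^2)\le t$ and $\log(1+4t^2)\le4\log(1+t^2)$ we get
\begin{equation}\label{eq:A}
A_2(t)\le t^3,\qquad A_2(s+t)\le32\big(A_2(s)+A_2(t)\big).
\end{equation}
Also $t\le1+cA_2(t)$. The next lemma is known; see Cianchi \cite{Cia} for Korn inequalities in general Orlicz spaces. A proof is included in the appendix.

\begin{lemma}[Korn]\label{lem:korn}
Every $v\in\C_c^\infty(\R^n;\R^n)$ satisfies
\[
\int_{\R^n}A_1(|\nabla v|)\dd x\le c(n)\int_{\R^n}\big(|\eps(v)|+A_2(|\eps(v)|)\big)\dd x,
\]
as well as $\|\nabla v\|_{\Le^p}\le c(n,p)\|\eps(v)\|_{\Le^p}$ for $1<p<\infty$.
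\end{lemma}

\section{Gradient integrability and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

Replacing $u$ by $x\mapsto r^{-1}u(x_0+rx)$ multiplies all energies by $r^{-n}$ and leaves both sides of \eqref{eq:main} unchanged. We may therefore assume $x_0=0$ and $r=1$. We put
\[
m\coloneqq1+\|u\|_{\Le^\infty(\B_2)}.
\]
In convolutions, $u$ is taken to be zero outside $\B_2$. We use the nested balls
\[
D_k\coloneqq\B_{1+k/6}\quad(k=0,\dots,6),\qquad\text{so that }D_0=\B_1\text{ and }D_6=\B_2.
\]
For $k=1,\dots,5$ we fix $\eta_k\in\C_c^\infty(D_k;[0,1])$ with $\eta_k=1$ on $D_{k-1}$. We also fix $h_0\in(0,\frac16)$ with $h_0\|\nabla\eta_3\|_{\Le^\infty}\le\frac12$. These choices depend only on $n$.

\subsection{The approximation by mollification}

\begin{lemma}[Almost minimality]\label{lem:almost}
For every $h\in(0,h_0)$ there is $\delta\in(0,h)$ such that $w\coloneqq\varrho_\delta*u$ satisfies
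\begin{equation}\label{eq:almost}
F[w;D_4]\le F[w+\varphi;D_4]+h^2\qquad\text{for all }\varphi\in\C_c^\infty(D_4;\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\coloneqq\eta_5$ and $0<\delta<h$. The map $v\coloneqq(1-\eta)u+\eta(w+\varphi)\in\BD(\B_2)$ agrees with $u$ near $\partial\B_2$. Since $\nabla\eta=0$ on the support of $\varphi$,
\[
\mathscr{E}v=(1-\eta)\mathscr{E}u+\eta\,\eps(w+\varphi)+\nabla\eta\odot(w-u),\qquad \E^sv=(1-\eta)\E^su.
\]
Minimality gives $f(\E u)(\B_2)\le f(\E v)(\B_2)$. By \eqref{eq:convex} and the homogeneity of $f^\infty$, it follows that
\[
\int\eta\dd f(\E u)\le\int\eta\,f(\eps(w+\varphi))\dd x+\Gamma\int|\nabla\eta|\,|w-u|\dd x.
\]
On the other hand, \eqref{eq:jensen} gives $\int\eta f(\eps(w))\dd x\le\int\varrho_\delta*\eta\dd f(\E u)$. As $\eta=1$ on $D_4$, we conclude that
\[
F[w;D_4]-F[w+\varphi;D_4]\le\int(\varrho_\delta*\eta-\eta)\dd f(\E u)+\Gamma\int|\nabla\eta|\,|\varrho_\delta*u-u|\dd x.
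\]
The right-hand side does not depend on $\varphi$ and tends to zero as $\delta\to0$.
\end{proof}

From now on we fix $h\in(0,h_0)$ and the corresponding map $w$. It is smooth on $\R^n$ with $|w|\le m$. No constant below depends on $h$ or $\delta$. We set
\[
e\coloneqq\eps(w),\qquad u_h\coloneqq\varrho_h*w,\qquad e_h\coloneqq\eps(u_h)=\varrho_h*e,
\]
and introduce the three scalar functions
\[
a\coloneqq\jb{e_h},\qquad \bar a(x)\coloneqq\fint_{\B_h(x)}\jb{e}\dd y,\qquad G\coloneqq\frac{\varrho_h*f(e)-f(e_h)}{h^2}\ge0.
\]
Since $a\le\varrho_h*\jb{e}$ and $|e_h|\le\|\nabla\varrho_h\|_{\Le^1}\|w\|_{\Le^\infty}$, we have
\begin{equation}\label{eq:a}
1\le a\le c\,\bar a,\qquad h\,a\le c\,m.
\end{equation}

\subsection{A first order estimate}

\begin{lemma}[Weighted strain bound]\label{lem:first}
We have
\begin{equation}\label{eq:energy}
\int_{D_2}\bar a\dd x\le\int_{D_3}\jb{e}\dd x\le c\,m,
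\end{equation}
and every non-negative $\psi\in\C_c^\infty(D_2)$ satisfies
\begin{equation}\label{eq:first}
\int\psi\,\bar a\dd x\le c\int\big(\psi+m|\nabla\psi|\big)\dd x+c\,h^2\|\psi\|_{\Le^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in\C_c^\infty(D_4;[0,1])$. Then $\eps((1-\phi)w)=(1-\phi)e-\nabla\phi\odot w$. Hence \eqref{eq:almost} with $\varphi=-\phi w$ and \eqref{eq:convex} with $z'=0$ give
\[
\int\phi f(e)\dd x\le\int\big(\phi f(0)+\Gamma m|\nabla\phi|\big)\dd x+h^2.
\]
By \eqref{eq:growth} and homogeneity in $\phi$, all non-negative $\phi\in\C_c^\infty(D_4)$ therefore satisfy
\[
\int\phi\jb{e}\dd x\le c\int\big(\phi+m|\nabla\phi|\big)\dd x+c\,h^2\|\phi\|_{\Le^\infty}.
\]
The choice $\phi=\eta_4$ gives the second inequality in \eqref{eq:energy}. The first one follows from Fubini's theorem and $h<\frac16$. For \eqref{eq:first}, take $\phi(x)=\fint_{\B_h(x)}\psi\dd y$. Then $\int\phi\jb{e}\dd x=\int\psi\bar a\dd x$, and averaging increases none of $\|\psi\|_{\Le^1}$, $\|\nabla\psi\|_{\Le^1}$ and $\|\psi\|_{\Le^\infty}$.
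\end{proof}

\subsection{Second order estimates from the Jensen gap}
The upper bound in \eqref{eq:ell} makes $G$ bounded in $\Le^1$, and the lower bound makes $G$ control $\nabla e_h$.

\begin{lemma}[Integral bound for the gap]\label{lem:gap}
We have $\int_{D_2}G\dd x\le c\,m^2$.
\end{lemma}

\begin{proof}
\emph{Step 1. Inner variations.} Let $\eta\coloneqq\eta_3$, and put $\Phi_y(x)\coloneqq x+\eta(x)y$ for $|y|\le h_0$. Since $|y||\nabla\eta|\le\frac12$, this is a diffeomorphism of $\R^n$, and its inverse $\Psi_y(x)$ is smooth in $(y,x)$. It is the identity outside the support of $\eta$, so it maps $D_3$ onto itself. Define
\[
w^y\coloneqq(\nabla\Phi_y)^\top(w\circ\Phi_y).
\]
Then $w^0=w$, $w^y=w$ outside the support of $\eta$, and $w^y=w(\cdot+y)$ on $D_2$. By the product and chain rules,
\[
\nabla w^y=(\nabla\Phi_y)^\top(\nabla w\circ\Phi_y)\nabla\Phi_y+\big(y\cdot(w\circ\Phi_y)\big)\nabla^2\eta.
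\]
Taking symmetric parts gives the same formula for $\eps(w^y)$, with $e$ in place of $\nabla w$. After the change of variables $x\mapsto\Psi_y(x)$ we thus have
\[
I(y)\coloneqq F[w^y;D_3]=\int_{D_3}\frac{f(Z)}{\det P}\dd x,\qquad Z\coloneqq P^\top e(x)P+(y\cdot w(x))\,Q,
\]
where $P\coloneqq\nabla\Phi_y(\Psi_y(x))$ and $Q\coloneqq\nabla^2\eta(\Psi_y(x))$. In this expression $e$ and $w$ are evaluated at a point that does not depend on $y$.

\emph{Step 2. The Hessian of $I$.} The functions $P$, $P^{-1}$, $Q$ and $1/\det P$ depend only on $\eta$. Together with their first two $y$-derivatives, they are bounded by $c(n)$ for $|y|\le h_0$ and $x\in D_3$. Consequently,
\[
|Z|+|\nabla_yZ|+|\nabla_y^2Z|\le c(|e|+m)\qquad\text{and}\qquad|e|\le c(|Z|+m).
\]
The upper bound in \eqref{eq:ell} now yields
\[
|\nabla^2f(Z)|\,|\nabla_yZ|^2\le c\,\frac{(|Z|+m)^2}{\jb{Z}}\le c(|Z|+m^2)\le c(|e|+m^2).
\]
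All other terms in $\nabla_y^2(f(Z)/\det P)$ are bounded by $c(|e|+m)$, because $|\nabla f|\le\Gamma$ and $0\le f(Z)\le\Gamma(1+|Z|)$. So $I$ is of class $\C^2$, and $|\nabla^2I|\le cm^2$ by \eqref{eq:energy}. Since $\int y\varrho_h(y)\dd y=0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\int\varrho_h(y)I(y)\dd y\le F[w;D_3]+c\,m^2h^2.
\end{equation}

\emph{Step 3. Comparison.} Let $v\coloneqq\int\varrho_h(y)w^y\dd y$, so that $v-w\in\C_c^\infty(D_3;\R^n)$. The function
\[
\int\varrho_h(y)f(\eps(w^y))\dd y-f(\eps(v))
\]
is non-negative by Jensen's inequality, and it equals $h^2G$ on $D_2$. We integrate it over $D_3$ and use \eqref{eq:taylor} and \eqref{eq:almost}:
\[
h^2\int_{D_2}G\dd x\le\int\varrho_h(y)I(y)\dd y-F[v;D_3]\le c\,m^2h^2+h^2.\qedhere
\]
\end{proof}

\begin{lemma}[Pointwise bound by the gap]\label{lem:point}
We have $a^{1-\mu}|\nabla e_h|^2\le c\,\bar a\,G$ on $\R^n$.
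\end{lemma}

\begin{proof}
Fix $x$, and abbreviate $z\coloneqq e_h(x)$, $a=a(x)$, $\xi(y)\coloneqq e(x-hy)-z$ and $b(y)\coloneqq|\xi(y)|$. For $t\in[0,1]$ we have $\jb{z+t\xi}\le a+tb$. Since $\mu\le3$, this gives $\jb{z+t\xi}^{-\mu}\ge a^{3-\mu}(a+tb)^{-3}$. By Taylor's formula and the lower bound in \eqref{eq:ell},
\[
f(z+\xi)-f(z)-\nabla f(z)\cdot\xi\ge\lambda a^{3-\mu}b^2\int_0^1\frac{1-t}{(a+tb)^3}\dd t=\frac\lambda2\,a^{1-\mu}\frac{b^2}{a+b}.
\]
We integrate against $\varrho$ and use $\int\varrho\,\xi\dd y=0$ to find
\begin{equation}\label{eq:lower}
h^2G(x)\ge\frac\lambda2\,a^{1-\mu}\int\varrho\,\frac{b^2}{a+b}\dd y.
\end{equation}
Next, $h\,\partial_ke_h(x)=\int\partial_k\varrho\;\xi\dd y$, because $\int\partial_k\varrho\dd y=0$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality,
\[
h^2|\nabla e_h(x)|^2\le c\Big(\int_{\B_1}\sqrt\varrho\;b\dd y\Big)^2\le c\Big(\int\varrho\,\frac{b^2}{a+b}\dd y\Big)\Big(\int_{\B_1}(a+b)\dd y\Big).
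\]
Since $a+b\le2a+|e(x-hy)|$, the last factor is at most $c\,\bar a(x)$ by \eqref{eq:a}. The claim now follows from \eqref{eq:lower}.
\end{proof}

\subsection{$\W^{1,\Le\log\Le}_{\loc}$-regularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. The symmetric gradients.} Consider the smooth function
\[
L\coloneqq\log(1+|e_h|^2)=4\log\sqrt a.
\]
Then $L^2\le16a$, so \eqref{eq:a} and \eqref{eq:energy} give $\int_{D_2}L^2\dd x\le cm$ and $h^2L^2\le cm$. Moreover, $a^{-2}\le a^{1-\mu}$, and so Lemma~\ref{lem:point} shows that
\[
|\nabla L|\le2\,\frac{|\nabla e_h|}{a}\le c\sqrt{\bar a\,G}.
\]
We apply \eqref{eq:first} to $\psi=\eta_2^2L^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:gap}, the finite quantity $X\coloneqq\int\eta_2^2L^2\bar a\dd x$ satisfies
\[
X\le c\,m\int_{D_2}L^2\dd x+c\,m\int\eta_2^2L\sqrt{\bar a\,G}\dd x+c\,m\le c\,m^2+c\,m^2\sqrt X.
\]
Hence $X\le cm^4$. As $|e_h|\le a\le c\,\bar a$, this means that
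\begin{equation}\label{eq:sym}
\int_{D_1}A_2(|\eps(u_h)|)\dd x\le c\,m^4.
\end{equation}

\emph{Step 2. The full gradients.} The map $\eta_1u_h$ is supported in $D_1$ and satisfies $|\eps(\eta_1u_h)|\le|e_h|+cm$. Lemma~\ref{lem:korn}, \eqref{eq:A} and \eqref{eq:sym} therefore give
\begin{equation}\label{eq:full}
\int_{\B_1}A_1(|\nabla u_h|)\dd x\le c\int_{D_1}\big(m^3+A_2(|e_h|)\big)\dd x\le c\,m^4.
\end{equation}

\emph{Step 3. Passage to the limit.} Since $\delta<h$, we have $u_h=\varrho_h*\varrho_\delta*u\to u$ in $\Le^1$ as $h\to0$. By \eqref{eq:full} and $A_1(t)/t\to\infty$, the gradients $\nabla u_h$ are bounded in $\Le^1(\B_1)$ and equi-integrable. By the Dunford--Pettis theorem, they converge weakly in $\Le^1(\B_1)$ along a sequence $h\to0$. The limit is the distributional gradient of $u$, so $u\in\W^{1,1}(\B_1;\R^n)$. Non-negative convex integral functionals are weakly lower semicontinuous on $\Le^1$. Thus \eqref{eq:sym} and \eqref{eq:full} hold for $u$ on $\B_1$, which is \eqref{eq:main}.
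\end{proof}

\subsection{Improved regularity for $1<\mu<3$}
A different choice of $\psi$ recovers the $\W^{1,4-\mu}_{\loc}$-regularity of \cite[Section 4.5]{BEG} in one step.

\begin{theorem}\label{thm:improved}
In the situation of Theorem~\ref{thm:main}, let $1<\mu<3$. Then, with $c$ also depending on $\mu$,
\[
\fint_{\B_r(x_0)}|\nabla u|^{4-\mu}\dd x\le c\Big(1+\frac{\|u\|_{\Le^\infty(\B_{2r}(x_0))}}{r}\Big)^4.
\]
\end{theorem}

\begin{proof}
Let $q\coloneqq3-\mu\in(0,2)$ and $Y\coloneqq\int\eta_2^4a^q\bar a\dd x$. Lemma~\ref{lem:point} gives $|\nabla(a^q)|\le c\sqrt{a^q\bar a\,G}$, and \eqref{eq:a} gives $h^2a^q\le cm^2$. We apply \eqref{eq:first} to $\psi=\eta_2^4a^q$ and use Lemma~\ref{lem:gap} as before:
\[
Y\le c\,m\int\eta_2^3a^q\dd x+c\,m^2\sqrt Y+c\,m^2\le c\,m\,Y^{\frac q{q+1}}+c\,m^2\sqrt Y+c\,m^2.
\]
The second inequality follows from H\"older's inequality, since $3(q+1)/q\ge4$ and $a\le c\,\bar a$. Hence $Y\le cm^4$, and so $\int_{D_1}|e_h|^{4-\mu}\dd x\le cm^4$. We conclude as in Steps 2 and 3 above, using Lemma~\ref{lem:korn} with $p=4-\mu$.
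\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:korn}}
We use the Mikhlin--H\"ormander theorem \cite[Theorem 6.2.7]{Gra} in the following form. A Fourier multiplier operator whose symbol is smooth on $\R^n\setminus\{0\}$ and homogeneous of degree zero is of weak type $(1,1)$ and is bounded on $\Le^p(\R^n)$ for $1<p<\infty$.

Let $g\coloneqq\eps(v)$, and let $T_{jk}$ have the symbol $\xi_j\xi_k/|\xi|^2$. The identity $\Delta v_i=\sum_k(2\partial_kg_{ik}-\partial_ig_{kk})$ gives
\[
\partial_jv_i=\sum_{k=1}^n\big(2T_{jk}g_{ik}-T_{ij}g_{kk}\big),
\]
which proves the $\Le^p$-estimate. For the other estimate we follow the standard Marcinkiewicz argument. Split $g$ at height $s>0$, and apply the weak $(1,1)$ bound to the large part and the $\Le^2$-bound to the small part:
\[
\Ln(\{|\nabla v|>s\})\le\frac cs\int_{\{|g|>s\}}|g|\dd x+\frac c{s^2}\int_{\{|g|\le s\}}|g|^2\dd x.
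\]
We multiply by $A_1'(s)\le3\log(1+s^2)$ and integrate over $s>0$. By Fubini's theorem,
\[
\int_{\R^n}A_1(|\nabla v|)\dd x\le c\int_{\{g\ne0\}}|g|\bigg(\int_0^{|g|}\frac{\log(1+s^2)}s\dd s+|g|\int_{|g|}^\infty\frac{\log(1+s^2)}{s^2}\dd s\bigg)\dd x.
\]
For $t>0$ we have
\[
\int_0^t\frac{\log(1+s^2)}s\dd s\le\frac12+\log^2(1+t^2)
\]
and, using $1+t^2\sigma^2\le\sigma^2(1+t^2)$ for $\sigma\ge1$,
\[
t\int_t^\infty\frac{\log(1+s^2)}{s^2}\dd s=\int_1^\infty\frac{\log(1+t^2\sigma^2)}{\sigma^2}\dd\sigma\le2+\log(1+t^2).
\]
Both expressions are at most $c\,(1+\log^2(1+t^2))$, and the lemma follows. \qed

\end{document}
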